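\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Assu}[Thm]{Assumption}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\J}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Er}{E_{\mathrm r}}
\newcommand{\En}{E_{\mathrm{nr}}}
\newcommand{\hu}{\widehat{u_+}}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{flushleft}
{\Large\bf Large-data long-range scattering for critical homogeneous nonlinear Schr\"odinger equations with time-decaying harmonic potentials}
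\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the final state problem with large data for the Schr\"odinger equation with a general homogeneous nonlinearity of critical order and a harmonic potential whose coefficient behaves like $\lambda(1-\lambda)t^{-2}$. In dimensions $d\le3$, Kawamoto and Miyazaki treated small $\lambda$ and small final data $u_+$ with $\hu(0)=0$. We allow every $\lambda\in[0,1/2)$ and data of any size, provided the single value $\hu(0)$ is small. A nonzero value produces a correction at the self-similar scale. For existence, a Lipschitz condition replaces the summability of the Fourier coefficients of the nonlinearity. When $\lambda\ne0$, the non-oscillating term $|u|^{1+p}$, which is resonant without the potential, is allowed and is short-range. For non-gauge-invariant nonlinearities the large-data result is new also without the potential. For smooth nonlinearities and a dense class of large data we obtain a result in every dimension.
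\end{abstract}

\section{Introduction}

We study the final state problem for
\begin{equation}\label{NLS}\tag{NLS}
i\partial_tu+\frac12\Delta u-\sigma(t)\frac{|x|^2}2u=F(u),\qquad (t,x)\in[t_0,\infty)\times\R^d .
\end{equation}
The real coefficient satisfies $t^2\sigma(t)\to\lambda(1-\lambda)$ with $\lambda<1/2$; see Assumption \ref{A1}. The nonlinearity $F\not\equiv0$ is homogeneous of the critical degree:
\begin{equation}\label{hom}
F(\alpha z)=\alpha^{1+p}F(z)\quad(\alpha>0,\ z\in\C),\qquad p=\frac2{d(1-\lambda)}<\frac4d .
\end{equation}
Our aim is to construct solutions with a prescribed behavior at $t=\infty$ when the final data $u_+$ is large.

Consider first $\sigma\equiv0$. For the gauge-invariant nonlinearity $\mu|u|^{2/d}u$, Ozawa \cite{O} and Ginibre and Ozawa \cite{GO} constructed solutions that approach a free wave with a logarithmic phase correction, when $d\le3$ and $\|\hu\|_\infty$ is small. Polynomial nonlinearities without gauge invariance were studied, for instance, in \cite{HNST}. Masaki and Miyazaki \cite{MM}, and Masaki, Miyazaki and Uriya \cite{MMU}, reached general homogeneous nonlinearities through the Fourier series of $g(\vartheta)=F(e^{i\vartheta})$:
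\[
F(u)=\sum_{n\in\Z}g_n|u|^{1+p-n}u^n,\qquad g_n=\frac1{2\pi}\int_0^{2\pi}g(\vartheta)e^{-in\vartheta}d\vartheta .
\]
They assume $g_0=0$, $g_1\in\R$ and $\sum|n|^{1+\eta}|g_n|<\infty$, and their $\hu$ is small and vanishes at the origin. For $g_0\ne0$ there is a nonexistence theorem \cite{MM19}. Large data in weighted spaces were treated only recently. Kawamoto and Mizutani \cite{KMi} solved the one-dimensional defocusing cubic case. Shen and Wu \cite{SW} then solved the case $F=\pm|u|^{2/d}u$, $d\le3$, for all $u_+\in H^{0,\delta}$ with $\delta>d/2$. Both arguments use gauge invariance.

With the potential, the critical exponent in \eqref{hom} was found by Kawamoto and Muramatsu \cite{KMu}. The gauge-invariant final state problem with small data was solved in \cite{Ka} under a restriction on $\lambda$, which was removed in \cite{KM24}. General nonlinearities were treated by Kawamoto and Miyazaki \cite{KM}. Their theorem requires
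\[
0\le\lambda<4-\sqrt{15}\ \ (d=1),\quad 0\le\lambda<\tfrac15\ \ (d=2),\quad 0\le\lambda<\tfrac{13-2\sqrt{37}}{21}\ \ (d=3).
\]
It also requires $g_0=0$ and $\sum|n|^{1+a(\lambda)+\eta}|g_n|<\infty$ with $a(\lambda)\ge0$. The data must have small $\|\hu\|_\infty$ and belong to $H^{0,\delta}\cap\dot H^{-\delta}$, where the lower bound for $\delta$ grows from $d/2$ with $\lambda$. We remove or weaken each of these conditions.

\begin{Assu}\label{A1}
We have $\sigma\in C^1([t_0,\infty);\R)$ and $\sigma'(t)=O(t^{-3})$. There are $\lambda<1/2$, $c>0$ and a positive solution of $\zeta''+\sigma\zeta=0$ such that
\[
\zeta^{(k)}(t)=(ct^{1-\lambda})^{(k)}+o(t^{1-\lambda-k})\qquad(t\to\infty,\ k=0,1,2).
\]
\end{Assu}

Put $\rho=1-2\lambda$ and $c_+=c^{1/(1-\lambda)}$, and fix a primitive $\Lambda$ of $\zeta^{-1/(1-\lambda)}$. The asymptotic profile is
\[
u_p(t,x)=(i\zeta)^{-\frac d2}e^{i\frac{\zeta'|x|^2}{2\zeta}}\,\hu\Big(\frac x\zeta\Big)\exp\Big(-ig_1\Big|\hu\Big(\frac x\zeta\Big)\Big|^p\Lambda(t)\Big).
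\]

\begin{Rem}
The assumption of \cite{KM} implies Assumption \ref{A1}, with $\zeta$ equal to their $\zeta_2$. It also gives $\zeta=ct^{1-\lambda}(1+O(t^{-\rho}))$, so one can take $\Lambda=c_+^{-1}\log t+O(t^{-\rho})$. Replacing $\Lambda$ by $c_+^{-1}\log t$ then gives the profile of \cite[Section 1.2]{KM} and does not affect the estimates below.
\end{Rem}

\subsection*{Notations}
We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$, $\J{f_1,f_2}=\int f_1\bar f_2$, $D=-i\nabla$, and $B_R=\{|y|\le R\}$. We set $\J x=(1+|x|^2)^{1/2}$ and $H^{0,\delta}=\J x^{-\delta}L^2$. A pair $(q,r)$ is admissible if $2/q+d/r=d/2$ and $2<q\le\infty$. We fix the admissible pair $(q_0,r_0)=(4(p+2)/(dp),\,p+2)$ and set
\[
\|z\|_{S(I)}=\|z\|_{L^\infty(I;L^2)}+\|z\|_{L^{q_0}(I;L^{r_0})}.
\]
A \emph{solution} on $I$ is a distributional solution in $C(I;L^2)\cap L^{q_0}_{\rm loc}(I;L^{r_0})$. The function $\chi\in C_c^\infty(B_2)$ is radial, nonincreasing and equal to $1$ on $B_1$. We put $\|g\|_\Lip=\|g\|_\infty+\|g'\|_\infty$. We call $g$ \emph{almost $C^1$} if it is $C^1$ outside a closed null set, and $F$ \emph{gauge-invariant} if $g_n=0$ for all $n\ne1$.

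\subsection{Main results}

\begin{Assu}\label{A2}
$F$ satisfies \eqref{hom}, $g$ is Lipschitz continuous, and $g_1\in\R$. If $\lambda=0$, then also $g_0=0$.
\end{Assu}

\begin{Thm}\label{T1}
Let $d\le3$ and suppose Assumptions \ref{A1} and \ref{A2}. Let $d/2<\delta\le2$, with $\delta\le1+p$ if $p\le1/2$. There is $\ep_0>0$, depending only on $d$ and $\zeta$, such that the following holds for every $u_+\in H^{0,\delta}$.
\begin{enumerate}
\item[(i)] Suppose that $\hu(0)=0$ or that $F$ is gauge-invariant. Then \eqref{NLS} has a solution on some interval $[T,\infty)$ such that, for every admissible pair $(q,r)$,
\[
\|u-u_p\|_{L^q([t,\infty);L^r)}\le Ct^{-\rho\delta/2}(\log t)^2\qquad(t\ge T).
\]
In this case we put $u_*=0$.
\item[(ii)] Suppose that $F$ is not gauge-invariant and $0<\|g\|_\Lip|\hu(0)|^p\le\ep_0$. There is a function $u_*$, depending on $u_+$ only through $\hu(0)$, with
\[
0<\limsup_{t\to\infty}t^{\rho d/4}\|u_*(t)\|_2<\infty ,
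\]
and \eqref{NLS} has a solution on some interval $[T,\infty)$ such that
\begin{equation}\label{class}
\|u(t)-u_p(t)-u_*(t)\|_2=o(t^{-\rho d/4})\qquad(t\to\infty).
\end{equation}
\item[(iii)] In both cases, if $g$ is almost $C^1$, then $u$ is the only solution on $[T,\infty)$ satisfying \eqref{class}.
\end{enumerate}
\end{Thm}

\begin{Rem}
For every $\lambda\in[0,1/2)$ the whole range $d/2<\delta\le2$ is allowed. Negative $\lambda$ are covered too, except $\lambda\le-1/3$ when $d=3$. The data of \cite{KM,MM,MMU} satisfy $\hu(0)=0$, and the summability conditions there imply $g\in C^1$. For those classes of data, (i) and (iii) therefore remove the smallness condition completely. The case $\sigma\equiv0$, $F=\pm|u|^{2/d}u$ of (i) is the theorem of \cite{SW}.
\end{Rem}

\begin{Rem}
Let $\lambda\ne0$ and $F(u)=|u|^{1+p}$. Then $g_1=0$, so the profile has no phase correction. Thus an arbitrarily weak potential of this type makes this nonlinearity short-range, in contrast with \cite{MM19}.
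\end{Rem}

The restriction $d\le3$ comes only from the accuracy of $u_p$ as an approximate solution. Let $\mathcal A$ be the set of $\varphi\in C_c^\infty(\R^d\setminus\{0\})$ such that $|\partial^\alpha\varphi|\le C_{\alpha,\ep}|\varphi|^{1-\ep}$ for all $\alpha$ and $\ep\in(0,1)$. It contains the finite sums of bumps $a\exp(-b/(R^2-|y-y_0|^2))$, $b>0$, supported in disjoint closed balls avoiding the origin. Hence it is dense in $L^2$.

\begin{Thm}\label{T2}
Let $d\ge1$, $\lambda<1/2$, $\sigma(t)=\lambda(1-\lambda)t^{-2}$ and $\zeta=ct^{1-\lambda}$. Suppose Assumption \ref{A2} with $g\in C^\infty$, and suppose that $F$ is odd if $\lambda=0$. For every $u_+$ with $\hu\in\mathcal A$, \eqref{NLS} has a solution on some interval $[T,\infty)$ such that $\|u(t)-u_p(t)\|_2=O(t^{-\rho+\ep})$ for all $\ep>0$.
\end{Thm}

\begin{Rem}
Three questions are not settled here. We do not know whether the smallness of $\hu(0)$ in (ii) is necessary, nor whether (iii) holds for every Lipschitz $g$. For $d\ge4$ we do not reach a full weighted space of data.
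\end{Rem}

\subsection{Strategy of the proof and setting}

We remove the potential by a lens transform (cf.\ \cite{Car}). Let $s=\int_t^\infty\zeta^{-2}dt'\sim t^{-\rho}/(\rho c^2)$ and $a_0=(\rho c_+/\|g\|_\Lip)^{1/p}$, and write
\begin{equation}\label{lens}
u(t,x)=a_0(i\zeta)^{-\frac d2}e^{i\frac{\zeta'|x|^2}{2\zeta}}\,\overline{v(s,y)},\qquad y=x/\zeta .
\end{equation}
Up to the factor $a_0$, this preserves every admissible norm. With $\cL=i\partial_s+\frac12\Delta$, the equation becomes
\begin{equation}\label{eq}
\cL v=s^{-1}N(v),\qquad N(v)=\gamma e^{i\theta}G(e^{-i\theta}v)=\gamma\sum_nG_ne^{i(1-n)\theta}|v|^{1+p-n}v^n,
\end{equation}
where
\[
G(z)=\frac{\overline{i^{d/2}F(i^{-d/2}\bar z)}}{\|g\|_\Lip},\quad\theta=\beta(s)\frac{|y|^2}2,\quad\beta=\zeta\zeta',\quad\gamma(s)=\rho c_+s\,\zeta^{2-\frac1{1-\lambda}}.
\]
Here $|G_n|=|g_n|/\|g\|_\Lip$, and $\mu:=G_1$ is real. Put $\kappa=(1-\lambda)/\rho>1/2$. Since $d\beta/ds=-\beta^2+\sigma\zeta^4$, Assumption \ref{A1} gives, as $s\to0$,
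\begin{equation}\label{coef}
\gamma\to1,\quad\gamma'=O(s^{-1}),\quad s\beta\to\kappa,\quad s^2\beta'\to-\kappa,\quad\beta''=O(s^{-3}).
\end{equation}
We always take $s$ small, so that in particular $\gamma\le2$. The Lipschitz bound and Parseval's identity give
\begin{equation}\label{lip}
|N(v_1)-N(v_2)|\le C(|v_1|^p+|v_2|^p)|v_1-v_2|,\qquad\sum_n\J n^\alpha|G_n|\le C_\alpha\quad(\alpha<\tfrac12).
\end{equation}
The equality $(1-n)\kappa=1$ holds only for $n=0$ and $\lambda=0$. Thus
\begin{equation}\label{nonres}
G_n=0\quad\text{whenever}\quad(1-n)\kappa=1 .
\end{equation}
This explains why $g_0$ matters only when $\lambda=0$. The profile $u_p$ corresponds to
\[
w=\phi\,e^{-i\mu|\phi|^p\ell(s)},\qquad\phi=\overline{\hu}/a_0,\qquad\ell=-\rho c_+\Lambda,\qquad\ell'(s)=\gamma/s .
\]

An error of size $o(s^{d/4})$ is small at the natural scale $|y|\sim\sqrt s$. It can be corrected if solutions of the linearized equation grow more slowly than $s^{d/4}$. Gronwall's inequality gives only the exponent $C\|\phi\|_\infty^p$, which is the source of the usual smallness condition. Our main step, Proposition \ref{lin}, gives the exponent $1/8$ for $\phi$ of any size.

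For the mode $n=1$ we follow \cite{SW}. The other modes oscillate at frequency $1/s$. They are not all negligible, since they can resonate with a perturbation of comparable frequency. We show that along a moving ray each resonance occurs only at isolated times, with one exception. A bounded Fourier weight absorbs the exceptional resonance. The slowly moving waves are then driven by the fast ones, and do not act back on them.

Section \ref{s2} constructs solutions near an approximate solution, assuming Proposition \ref{lin}. That proposition is proved in Section \ref{s3}. Section \ref{s4} estimates the error of the profile, constructs $u_*$, and proves the theorems. The Appendix contains a composition estimate.

\section{Existence of solutions near an approximate solution}\label{s2}

In Sections \ref{s2} and \ref{s3}, $d\ge1$ is arbitrary, and $\phi$ is H\"older continuous on $\R^d$ and tends to $0$ at infinity. Set $\cD f(s)=-i\int_0^se^{i(s-s')\Delta/2}f(s')ds'$. We use the Strichartz estimates \cite{Caz} and the local smoothing estimate \cite{KPV}.

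\begin{Lem}\label{str}
For admissible pairs $(q,r)$, $(\tilde q,\tilde r)$ and $R>0$,
\begin{gather*}
\|e^{is\Delta/2}f_0\|_{L^qL^r}\le C\|f_0\|_2,\qquad\|\cD f\|_{L^qL^r}\le C\|f\|_{L^{\tilde q'}L^{\tilde r'}},\\
\||D|^{1/2}e^{is\Delta/2}f_0\|_{L^2(\R\times B_R)}\le CR^{1/2}\|f_0\|_2 .
\end{gather*}
\end{Lem}

By \eqref{lip} and $p<4/d$, the Cauchy problem for \eqref{eq} with $L^2$ data at a positive time has a unique local solution. It continues as long as its $L^2$ norm stays bounded (see \cite[Section 4.6]{Caz}).

For $V(s,y)\ge0$ and an interval $J$, let $[V]_J$ be the least constant such that
\[
\|\cD(s^{-1}1_If)\|_{S(\R_+)}\le[V]_J\|z\|_{S(I)}
\]
whenever $I=[h,h']\subset J$, $h'\le2h$ and $|f|\le V|z|$. This quantity is monotone and subadditive in $V$. Lemma \ref{str} and H\"older's inequality give
\begin{equation}\label{br}
[V]_J\le C\|V\|_{L^\infty(J\times\R^d)},\qquad[|z|^p]_J\le C\sup_I\big(h^{-d/4}\|z\|_{L^{q_0}(I;L^{r_0})}\big)^p .
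\end{equation}

\begin{Prop}\label{abs}
There is $\ep_1=\ep_1(d,\lambda)>0$ with the following property. Let $v_0=w+z_0+z_1$ belong to $C((0,T_0];L^2)\cap L^{q_0}_{\rm loc}((0,T_0];L^{r_0})$. Assume that $\|z_1(s)\|_\infty\to0$ as $s\to0$, and that $z_1=0$ unless $g$ is almost $C^1$. Assume one of the following:
\begin{enumerate}
\item[(a)] $F$ is gauge-invariant and $z_0=0$;
\item[(b)] $|\phi(0)|^p\le\ep_1$, $z_0$ is supported in $|y|\le s^{1/4}$, $[|z_0|^p]_{(0,T_0]}\le\ep_1$, and
\[
\lim_{M\to\infty}\limsup_{T\to0}\,[|z_0|^p1_{\{|z_0|>M\}}]_{(0,T]}=0 .
\]
\end{enumerate}
Suppose that $E\in C((0,T_0];L^2)$ satisfies
\begin{equation}\label{appr}
\cL(v_0+E)=s^{-1}N(v_0),\qquad\|E\|_{S((0,s])}\le s^{d/4}\omega(s),
\end{equation}
where $\omega$ is nondecreasing and $\omega(0+)=0$. Then \eqref{eq} has a solution on some $(0,T]$ with
\[
\|v-v_0-E\|_{L^q((0,s];L^r)}\le Cs^{d/4}\omega(s)
\]
for every admissible pair. If $g$ is almost $C^1$, it is the only solution with $\|v(s)-v_0(s)\|_2=o(s^{d/4})$.
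\end{Prop}

An \emph{approximant} is a homogeneous function $\wt G$ of degree $1+p$ such that $\wt G(e^{i\vartheta})-\mu e^{i\vartheta}$ is a Fej\'er mean of $G(e^{i\vartheta})-\mu e^{i\vartheta}$. It has finitely many modes, satisfies \eqref{nonres}, and has $|\wt G_n|\le|G_n|$. The real differential at $w$ of the corresponding nonlinearity is
\begin{equation}\label{tW}
\wt Wz=\sum_ne^{i(1-n)\theta}(a_nz+b_n\bar z),
\end{equation}
where
\[
a_n=\gamma\wt G_n\tfrac{1+p+n}2|w|^p\big(\tfrac w{|w|}\big)^{n-1},\qquad b_n=\gamma\wt G_n\tfrac{1+p-n}2|w|^p\big(\tfrac w{|w|}\big)^{n+1}.
\]
Fej\'er means do not increase the Lipschitz norm, so $|\wt W|\le C|\phi|^p$ uniformly in $\wt G$. The term $n=1$ does not depend on $\wt G$. We denote it by $W_1z=a_1z+b_1\bar z$. Note that $a_1$ is real.

\begin{Prop}\label{lin}
There are $\ep_2=\ep_2(d,\lambda)\in(0,1/4]$ and $C_*=C_*(\phi)$ with the following property. Given $L\ge2$ and $M\ge1$, let $\varrho>0$ be small, depending on $L$, $M$ and $\phi$. Let $\wt G$ be any approximant, and let $h>0$ be small, depending on all of these. Let $W(s,y)$ be measurable real-linear maps of $\C$, for $s\in J=[h,Lh]$, such that either
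\begin{enumerate}
\item[(a)] $W=W_1$, or
\item[(b)] $W=\wt W$ outside $B_\varrho$, $|W|\le M$, $[1_{B_\varrho}|W|]_J\le\ep_2$, and $|\phi(0)|^p\le\ep_2$.
\end{enumerate}
Then every solution of $\cL z=s^{-1}Wz$ on $J$ satisfies $\|z(Lh)\|_2\le C_*L^{1/8}\|z(h)\|_2$.
\end{Prop}

To pass from this estimate to the nonlinear equation we need three lemmas.

\begin{Lem}\label{crude}
Let $J\subset[h,Lh]$ and $z\in S(J)$. Suppose $z=E+\cD(s^{-1}1_Jf)$ on $J$, where $|f|\le(M_0+V)|z|$, $M_0$ is constant and $[V]_J\le1/4$. Then $\|z\|_{S(J)}\le C_{M_0,L}\|E\|_{S(J)}$.
\end{Lem}
\begin{proof}
Divide $J$ into $O_{M_0,L}(1)$ consecutive intervals $J_k$ with $(1+M_0)|J_k|/h$ small. Then $\|z\|_{S(J_k)}\le\|E\|_{S(J)}+\frac12\sum_{j\le k}\|z\|_{S(J_j)}$. Conclude by induction on $k$.
\end{proof}

\begin{Lem}\label{taylor}
For each $\ep>0$ there are an approximant $\wt G$, a set $O\subset\R/2\pi\Z$ with $|O|\le\ep$, and $C_\ep$, such that
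\begin{multline*}
|G(a+\xi_1)-G(a+\xi_2)-d\wt G(a)(\xi_1-\xi_2)|\\
\le\big(\ep|a|^p+C|a|^p1_O(\arg a)+C_\ep(|\xi_1|^p+|\xi_2|^p)\big)|\xi_1-\xi_2|
\end{multline*}
for all $a,\xi_1\in\C$ and $\xi_2=0$. If $g$ is almost $C^1$, all $\xi_2\in\C$ are allowed. If $F$ is gauge-invariant, one can take $O=\emptyset$.
\end{Lem}
\begin{proof}
Let $H=G-\wt G$ and $\psi(\vartheta)=H(e^{i\vartheta})$. As the degree of $\wt G$ grows, $\psi\to0$ uniformly and $\psi'\to0$ in $L^1$. For $u_j=r_je^{i\vartheta_j}$,
\[
|H(u_1)-H(u_2)|\le C(r_1+r_2)^p\Big(\|\psi\|_\infty+\frac{|\psi(\vartheta_1)-\psi(\vartheta_2)|}{\operatorname{dist}(\vartheta_1,\vartheta_2)}\Big)|u_1-u_2|.
\]
Take $u_j=a+\xi_j$, and suppose first that $|\xi_j|\le c_\ep|a|$ for $j=1,2$, with $c_\ep$ small.

If $\xi_2=0$, the difference quotient is at most twice the maximal function of $\psi'$ at $\arg a$. By the weak $L^1$ inequality, it is small outside a set $O$ of small measure. If $g$ is almost $C^1$, let $O$ be instead a small neighborhood of the exceptional set. By Fej\'er's theorem, $\psi'\to0$ uniformly outside a smaller neighborhood. The quotient is then small for $\arg a\notin O$, whatever $\xi_2$ is.

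This fixes $\wt G$. It is $C^1$ and homogeneous, so its own linearization error is at most $\frac\ep2|a|^p|\xi_1-\xi_2|$ for small $c_\ep$. If $\arg a\in O$ or $\max|\xi_j|>c_\ep|a|$, the Lipschitz bounds for $G$ and $\wt G$ suffice. In the gauge-invariant case $H=0$.
\end{proof}

\begin{Lem}\label{thin}
Fix $0<\varrho<R$. Let $V_O$ be the indicator function of
\[
\{(s,y):\varrho\le|y|\le R,\ \phi(y)\ne0,\ \arg(e^{-i\theta}w)\in O\}.
\]
There is $T>0$ such that $[V_O]_{(0,T]}\to0$ as $|O|\to0$.
\end{Lem}
\begin{proof}
For small $h$ and $s\sim h$, \eqref{coef} shows that
\[
\partial_s\arg(e^{-i\theta}w)=-\beta'|y|^2/2-\mu\gamma|\phi|^p/s
\]
is comparable to $h^{-2}$ on the annulus. By Fubini's theorem, $V_O$ has average at most $C|O|$ on every box $Q$ of duration $h^2$ and spatial side $h$.

Let $f=e^{is\Delta/2}f_0$ with $\|f_0\|_2=1$, and let $P=\chi(hD/K)$. The derivatives $(h^2\partial_s)^j(h\nabla)^\alpha Pf$ are bounded in $L^2$ by constants $C_{K,j,\alpha}$. The Sobolev inequality on boxes tiling $[h,3h]\times\R^d$ gives $\sum_Q|Q|\sup_Q|Pf|^2\le C_Kh$. Applying local smoothing to $(1-P)f$, we obtain
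\[
h^{-1}\int_h^{2h}\!\!\int V_O|f|^2\,dy\,ds\le C_K|O|+CR/K .
\]
This is small if we take $K$ large and then $|O|$ small. Duality gives the required bound for the $L^\infty L^2$ norm. For the $L^{q_0}L^{r_0}$ norm, interpolate with the uniform Strichartz bound for an admissible pair with $q<q_0$.
\end{proof}

\begin{Prop}\label{stab}
Let $v_0$ be as in Proposition \ref{abs}. There are $L\ge2$ and $K,\ep_3,T_1>0$ with the following property. Let $J=[h,h']$ with $h'\le Lh\le T_1$. Let $\|v^j-v_0\|_{S(J)}\le\ep_3h^{d/4}$ for $j=1,2$, and let $v^2=v_0$ unless $g$ is almost $C^1$. Put $z=v^1-v^2$. Suppose that $\tilde z=z-E\in C(J;L^2)$ satisfies $\cL\tilde z=s^{-1}(N(v^1)-N(v^2))$ for some $E\in S(J)$. Then
\begin{align}
\|z\|_{S(J)}&\le K\big(\|\tilde z(h)\|_2+\|E\|_{S(J)}\big),\label{st1}\\
\|\tilde z(Lh)\|_2&\le\tfrac12L^{d/4}\|\tilde z(h)\|_2+K\|E\|_{S(J)}\qquad\text{if }h'=Lh.\label{st2}
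\end{align}
\end{Prop}
\begin{proof}
Fix $L$ with $C_*L^{1/8}+1\le\frac12L^{1/4}$. Put $\mathcal N=N(v^1)-N(v^2)$ and $V_1=\sum_j|v^j-w-z_0|^p$. By \eqref{br}, $[V_1]_J$ is as small as we wish when $\ep_3$ and $T_1$ are small. These two numbers are chosen last. Since
\begin{equation}\label{dN}
|\mathcal N|\le C(|\phi|^p+|z_0|^p+V_1)|z|,
\end{equation}
Lemma \ref{crude} gives \eqref{st1} if $\ep_1$ is small. The constant depends only on $L$ and $\|\phi\|_\infty$.

Let $h'=Lh$. We claim that, for any given $\tau>0$, we can arrange
\begin{equation}\label{split}
\mathcal N=Wz+f,\qquad|f|\le V|z|,\qquad[V]_J\le\tau,
\end{equation}
with $W$ as in Proposition \ref{lin}. In case (a), take $W=W_1$ and use Lemma \ref{taylor}.

In case (b), first choose $M'\ge1$ so that $[|z_0|^p1_{\{|z_0|>M'\}}]_J\ll\tau$ for small $T_1$. On $B_\varrho$, let $W$ be multiplication by $\mathcal N/z$ where $z\ne0$, $|z_0|\le M'$ and $V_1\le1$, and let $W=0$ at the other points. Outside $B_\varrho$, let $W=\wt W$. Then $|W|\le M$, with $M$ independent of $\varrho$ and $\wt G$. Choose $\varrho$ as in Proposition \ref{lin}, and so small that $|\phi|^p\le2\ep_1$ on $B_\varrho$. By \eqref{dN}, $[1_{B_\varrho}|W|]_J\le\ep_2$ if $\ep_1$ is small. Moreover
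\[
|f|\le C\big(|z_0|^p1_{\{|z_0|>M'\}}+(M')^pV_1\big)|z|\qquad\text{on }B_\varrho .
\]
Outside $B_\varrho$ we have $z_0=0$ for small $T_1$. If $g$ is not almost $C^1$, then also $v^2=w$ there. So Lemma \ref{taylor} applies with $a=e^{-i\theta}w$ and gives
\[
|f|\le C\big(\ep|\phi|^p+|\phi|^p1_{\{|y|>R\}}+\|\phi\|_\infty^pV_O+C_\ep V_1\big)|z| .
\]
Take $R$ large and then $\ep$ small. Lemma \ref{thin} yields \eqref{split}.

Let $Z$ solve $\cL Z=s^{-1}WZ$ with $Z(h)=\tilde z(h)$. Then
\[
\tilde z-Z=\cD\big(s^{-1}1_J(W(\tilde z-Z)+WE+f)\big).
\]
Lemma \ref{crude} gives $\|\tilde z-Z\|_{S(J)}\le C(\|E\|_{S(J)}+\tau\|z\|_{S(J)})$, where $C$ depends only on $L$ and $\|\phi\|_\infty$. For small $\tau$, \eqref{st1} bounds this by $\|\tilde z(h)\|_2+K\|E\|_{S(J)}$, after enlarging $K$. Proposition \ref{lin}, applied to $Z$, now gives \eqref{st2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{abs}]
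Put $h_j=L^{-j}T$. Let $v_n$ solve \eqref{eq} with $v_n=v_0+E$ at $s=h_n$, and set $\alpha_j=h_j^{-d/4}\|(v_n-v_0-E)(h_j)\|_2$. We show by descending induction, starting from $\alpha_n=0$, that $v_n$ exists up to $h_j$ and that $\alpha_j\le2K\omega(h_j)$.

Assume this for $j+1$. For $s\le h_j$, as long as Proposition \ref{stab} applies to $(v_n,v_0)$ on $[h_{j+1},s]$, we have
\begin{equation}\label{vn}
\|v_n-v_0\|_{S([h_{j+1},s])}\le K(2K+1)s^{d/4}\omega(s).
\end{equation}
For small $T$ the right side is below $\frac12\ep_3h_{j+1}^{d/4}$. By continuity, $v_n$ reaches $h_j$ and \eqref{vn} holds up to that time. Then \eqref{st2} gives $\alpha_j\le\frac12\alpha_{j+1}+K\omega(h_j)$, which closes the induction.

We pass to the limit by compactness (cf.\ \cite{Na}). On a compact interval $J\subset(0,T]$, $v_n$ is bounded in $S(J)$ and $\cL v_n$ is bounded in $L^{q_0'}L^{r_0'}$. Since $q_0'<2$, Lemma \ref{str} and the Christ--Kiselev lemma \cite{CK} bound $v_n$ in $L^2(J;H^{1/2}_{\rm loc})$. Also, $\partial_sv_n$ is bounded in $L^{q_0'}(J;H^{-2})$. By the Aubin--Lions lemma, a subsequence converges almost everywhere to some $v$. Then $N(v_n)\to N(v)$ weakly in $L^{q_0'}(J;L^{r_0'})$. Thus $v$ solves \eqref{eq}, and it is continuous in $L^2$ by Lemma \ref{str}.

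Summing \eqref{vn} gives $\|v-v_0\|_{S((0,s])}\le Cs^{d/4}\omega(s)$. Hence $v-v_0-E=\cD(s^{-1}(N(v)-N(v_0)))$. Lemma \ref{str} and \eqref{dN}, used on dyadic intervals, give the bound for all admissible pairs.

For uniqueness, let $v^1,v^2$ be solutions with $\|v^j-v_0\|_2=o(s^{d/4})$. By \eqref{st1} and continuity, $\|v^j-v_0\|_{S([h,Lh])}=o(h^{d/4})$. So \eqref{st2} applies to $v^1-v^2$ with $E=0$. The function $\alpha(h)=h^{-d/4}\|(v^1-v^2)(h)\|_2$ is bounded and satisfies $\alpha(h)\le\frac12\alpha(h/L)$ for small $h$. It therefore vanishes near $0$. Uniqueness for the Cauchy problem completes the proof.
\end{proof}

\section{Estimates for the linearized equation}\label{s3}

We replace $s$ by $hs$. Then $s\in[1,L]$, and the equation reads
\[
\cL_hz=s^{-1}Wz,\qquad\cL_h=i\partial_s+\tfrac h2\Delta .
\]
In this section $o(1)$ refers to $h\to0$ with the other parameters fixed. It is uniform in $s$, in $W$, and in normalized solutions.

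A family $f=f_h\in C([1,L];L^2)$ is \emph{tame} if $f$ and $\cL_hf$ are bounded in $L^\infty L^2$. Normalized solutions are tame by Gronwall's inequality. If $f$ has Fourier support in $|hD|\ge\eta$, local smoothing and Duhamel's formula give
\begin{equation}\label{ls}
\|f\|_{L^2([1,L]\times B_R)}\le C(R/\eta)^{1/2}\big(\|f(1)\|_2+\|\cL_hf\|_{L^1L^2}\big).
\end{equation}

A family $c=c_h(s,y)$ is \emph{slow} if $c$ and $\partial_sc$ are bounded, $c\to0$ uniformly as $|y|\to\infty$, and the oscillation of $c$ on balls of radius $O(h^{1/4})$ is $o(1)$. The coefficients $a_n$, $b_n$ are slow, because $|w(y)-w(y')|\le C|\log h||\phi(y)-\phi(y')|$. Mollification at scale $h^{1/4}$ changes a slow $c$ by $o(1)$ and gives $|\nabla^jc|\le Ch^{-j/4}$. In particular,
\begin{equation}\label{comm}
\|[\psi(h^\alpha D),c]\|_{L^2\to L^2}=o(1)\qquad(\psi\in\C+C_c^\infty,\ \alpha>1/4).
\end{equation}

\subsection{The gauge-invariant part}

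The next lemma and its method of proof are due to Shen and Wu \cite{SW} when $\sigma\equiv0$ and $d\le3$. The constant-coefficient case goes back to Banica and Vega \cite{BV}. We include a proof for our setting.

\begin{Lem}\label{gauge}
There is $C$, depending on $\|\phi\|_\infty$ but not on $L$, such that for small $h$ every solution of $\cL_hz=s^{-1}W_1z+f$ satisfies
\[
\|z\|_{L^\infty L^2}\le C\log L\,\big(\|z(1)\|_2+\|f\|_{L^1L^2}\big).
\]
\end{Lem}
\begin{proof}
By Duhamel's formula it suffices to take $f=0$ and $\|z(s_1)\|_2=1$, and to bound $z(s)$ for $s\ge s_1$. Let $P=\chi(h^{2/3}D)$. By \eqref{comm}, both $Pz$ and $Y=(1-P)z$ solve the equation up to $o(1)$ in $L^2$.

Since $a_1$ is real, $\frac d{ds}\|Y\|_2^2=-2\Im\int cY^2+o(1)$, where $c$ is the mollification of $\bar b_1/s$. We have $\|(h\Delta)^{-1}Y\|_2=O(h^{1/3})$ and $\|\nabla(h\Delta)^{-1}Y\|_2=O(h^{-1/3})$. Using the equation and integrating by parts in $y$, we find
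\[
\frac d{ds}\int cY\,(h\Delta)^{-1}Y\,dy=i\int cY^2dy+o(1).
\]
The integral on the left is $o(1)$. Hence $\|Y(s)\|_2^2\le1+o(1)$.

For $Pz$, take a partition $\sum\chi_j^2=1$ with bounded overlap, at scale $h^{1/4}$ and with centers $y_j$. Since $h\cdot h^{-1/4}h^{-2/3}\to0$, the function $\chi_jPz$ solves the equation with coefficients frozen at $y_j$, up to errors that are $o(1)$ in $\ell^2_jL^2$. Divide it by the phase $w/|w|$ at $y_j$, taken to be $1$ if $\phi(y_j)=0$. Up to errors of the same kind, the equation becomes
\[
\cL_hZ=\alpha s^{-1}\Re Z,\qquad\alpha=\mu p|\phi(y_j)|^p .
\]
The Fourier transform $X$ of $(\Re Z,\Im Z)$ solves $X_1'=kX_2$, $X_2'=-(k+\alpha/s)X_1$, with $k=h|\xi|^2/2$. It remains to show
\[
|X(s)|\le C(1+\log(s/s_1))|X(s_1)|\qquad(0<s_1\le s)
\]
uniformly in $k>0$. By scaling, let $k=1$. Put $s_*=1+2|\alpha|$.

For $s\le s_*$, let $X^*(s)=\sup_{[s_1,s]}|X_2|$. Then $|X_1(s)|\le|X(s_1)|+sX^*(s)$, and hence
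\[
X^*(s)\le C(1+\log(s/s_1))|X(s_1)|+C\int_{s_1}^sX^* .
\]
Gronwall's inequality gives the bound. On $[s_*,\infty)$, the quantity $(1+\alpha/s)|X_1|^2+|X_2|^2$ is comparable to $|X|^2$. Its derivative is $-\alpha s^{-2}|X_1|^2$, so it grows by at most a constant factor.
\end{proof}

\subsection{Averaging of the oscillating coefficients}

Let $\Op(\mathsf q)$ be the semiclassical Weyl quantization, so that $\xi$ corresponds to $hD$. For symbols bounded with all derivatives we use the following facts \cite{Zw}, in the operator norm of $L^2$:
\begin{gather*}
\|\Op(\mathsf q)\|\le C\sup|\mathsf q|+o(1),\qquad\Op(\mathsf q)\Op(\mathsf q')=\Op(\mathsf q\mathsf q')+O(h),\\
e^{-ihs\Delta/2}\Op(\mathsf q)e^{ihs\Delta/2}=\Op(\mathsf q(y+s\xi,\xi)).
\end{gather*}

\begin{Lem}\label{av}
Let $m\in\Z$ and $k=m\kappa$. Let $c$ be slow and $f_1,f_2$ be tame. Let $\mathsf a=\mathsf a_1(s,\xi)+\mathsf a_2(s,y)$, where each $\mathsf a_j$ is real, smooth, and constant outside a compact set. Then
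\[
\sup_{s_1\in[1,L]}\Big|\int_1^{s_1}\J{ce^{im\theta}f_1^\sharp,\Op(\mathsf a)f_2}\,ds\Big|=o(1)
\]
in each of the following cases:
\begin{enumerate}
\item[(i)] $f_1^\sharp=f_1$, $k\ne0,1$, and $\mathsf a=0$ on $\{\xi=0\}$;
\item[(ii)] $f_1^\sharp=\bar f_1$, $k\ne1,2$, and $\mathsf a=0$ on $\{\xi=0\}$;
\item[(iii)] $f_1^\sharp=\bar f_1$, $k=2$, and $\mathsf a=0$ on $\{y=s\xi\}$.
\end{enumerate}
\end{Lem}
\begin{proof}
Up to an arbitrarily small error, we may assume that $c$ is mollified and supported in a ball $B_R$. By \eqref{ls}, the frequencies $|hD|\ge K$ of $f_2$ contribute $O((R/K)^{1/2})$. We may therefore replace $\mathsf a$ by $\mathsf q=\chi(y/R)\chi(\xi/K)\mathsf a$.

By \eqref{coef}, $hm\theta$ converges locally to $\Phi=k|y|^2/(2s)$, together with its first $s$-derivative and its $y$-derivatives. Define
\[
\Omega=\begin{cases}\partial_s\Phi+\xi\cdot\nabla\Phi-\frac12|\nabla\Phi|^2&\text{in case (i)},\\[2pt]
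\partial_s\Phi+\frac12|\xi|^2+\frac12|\xi-\nabla\Phi|^2&\text{in cases (ii), (iii)}.\end{cases}
\]
Thus $s^2\Omega$ equals, respectively,
\[
ks\,y\cdot\xi-\tfrac{k(k+1)}2|y|^2\qquad\text{or}\qquad s^2|\xi|^2-ks\,y\cdot\xi+\tfrac{k(k-1)}2|y|^2 .
\]
Along a ray $y=y_0+s\xi$ these are polynomials in $s$. Their coefficients of $s^2$ are $\frac12k(1-k)|\xi|^2$ and $\frac12(k-1)(k-2)|\xi|^2$. In case (iii), $s^2\Omega=|y-s\xi|^2$. In all three cases, each ray therefore meets $\{\Omega=0,\ \mathsf q\ne0\}$ at most twice.

\emph{Near the resonant set.} Put $\mathsf q_\ep=\mathsf q\chi(\Omega/\ep)$, with $\chi$ regarded as a function on $\R$. The functions
\[
Q_\ep(y,\xi)=\int_1^L\mathsf q_\ep(s,y+s\xi,\xi)^2\,ds
\]
are continuous, have a common compact support, and decrease pointwise to $0$ as $\ep\downarrow0$. By Dini's theorem the convergence is uniform. For $\|f_0\|_2=1$,
\[
\int_1^L\|\Op(\mathsf q_\ep)e^{ihs\Delta/2}f_0\|_2^2\,ds=\J{\Op(Q_\ep)f_0,f_0}+o(1)\le C\sup Q_\ep+o(1).
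\]
Duhamel's formula and Minkowski's inequality extend this to $f_2$. So $\mathsf q_\ep$ contributes at most $C(\sup Q_\ep)^{1/2}+o(1)$.

\emph{Away from the resonant set.} Fix $\ep$, and put $\mathsf r=(\mathsf q-\mathsf q_\ep)/\Omega$ and $Y=\Op(\mathsf r)f_2$. Since $[\cL_h,\Op(\mathsf r)]=i\Op(\partial_s\mathsf r+\xi\cdot\nabla_y\mathsf r)$, the family $Y$ is tame. All $(hD)^\alpha Y$ are bounded in $L^2$. Set $\Xi=\bar ce^{-im\theta}Y$ in case (i), and $\Xi=ce^{im\theta}\bar Y$ otherwise. Differentiation gives, respectively,
\[
h\cL_h\Xi=\bar ce^{-im\theta}\Op(\mathsf q-\mathsf q_\ep)f_2+o(1),\qquad h\cL_h\Xi=-ce^{im\theta}\,\overline{\Op(\mathsf q-\mathsf q_\ep)f_2}+o(1)
\]
in $L^2$. On the other hand, $\int_1^{s_1}\J{f_1,h\cL_h\Xi}ds=O(h)$ by integration by parts, since $f_1$ is tame. Hence $\mathsf q-\mathsf q_\ep$ contributes $o(1)$. Finally let $\ep\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{lin}}

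Case (a) follows from Lemma \ref{gauge}. Consider case (b), with $\|z(1)\|_2=1$. Constants $C$ may depend on $\phi$, and constants $C'$ also on $L$ and $M$. Neither depends on $\varrho$, $\wt G$, $h$, or the parameter $\eta$ below. We choose first $\eta$, then $\varrho$, and then $h$.

Fix $\varrho_0$ with $|\phi|^p\le2\ep_2$ on $B_{2\varrho_0}$, and take $\varrho<\varrho_0$. With $P=\chi(hD/\eta)$ and $\chi_0=\chi(y/\varrho_0)$, write
\[
z=(1-P)z+Z_1+Z_0,\qquad Z_1=(1-\chi_0)Pz,\qquad Z_0=\chi_0Pz .
\]

\medskip\noindent\underline{\bf Estimation of $(1-P)z$.}
At most one index $n_*$ satisfies $(1-n_*)\kappa=2$, and then $|n_*|\le2$. Put $b=b_{n_*}$, or $b=0$ if there is no such index. We have $|b|\le C_{d,\lambda}|\phi|^p$. If $\ep_2$ is small, there is a smooth radial function $\nu>0$ such that
\[
\nu^2\ge\max\{1/32,\ C_{d,\lambda}|\phi|^p\},\qquad\nu^2=1/32\ \text{near }0\text{ and near }\infty .
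\]
Define
\[
\Psi(\xi)=\int_0^1\Big(\nu(\tau\xi)^2-\frac1{32}\Big)\frac{d\tau}\tau,\qquad\mathsf n(s,\xi)=(1-\chi(\xi/\eta))e^{-\Psi(s\xi)} .
\]
Then $0\le\Psi\le C$, and $\Psi$ is constant near infinity. Put $Y=\mathsf n(s,hD)z$ and $Y_*=\nu(shD)Y$. The equation gives
\begin{equation}\label{en}
\frac s2\frac d{ds}\|Y\|_2^2=\frac1{32}\|Y\|_2^2-\|Y_*\|_2^2+\Im\J{Wz,\mathsf n(s,hD)^2z}.
\end{equation}
We integrate this against $ds/s$ over $[1,s_1]$. By \eqref{ls}, replacing $W$ by $\wt W$ costs at most $C'(\varrho/\eta)^{1/2}$. Now expand $\wt W$ as in \eqref{tW}. The real coefficient $a_1$ contributes $o(1)$ by \eqref{comm}. By \eqref{nonres} and Lemma \ref{av} (i), (ii), so does every other term, except the one containing $b$.

For that term let $m=1-n_*$. By Lemma \ref{av} (iii), a multiplier $\psi(s,hD)$ on either factor can be replaced by $\psi(s,y/s)$, with an error $o(1)$. We apply this once to $\mathsf n^2$, and twice to $\nu(s\xi)\mathsf n(s,\xi)$, and get
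\begin{align*}
\int_1^{s_1}\J{be^{im\theta}\bar z,\mathsf n(s,hD)^2z}\frac{ds}s
&=\int_1^{s_1}\!\!\int b\,\mathsf n(s,y/s)^2e^{im\theta}\bar z^2\,dy\frac{ds}s+o(1)\\
&=\int_1^{s_1}\!\!\int\frac b{\nu(y)^2}e^{im\theta}\,\overline{Y_*}^{\,2}\,dy\frac{ds}s+o(1).
\end{align*}
Since $|b|\le\nu^2$, this is absorbed by the term $-\|Y_*\|_2^2$ in \eqref{en}. For small $\varrho/\eta$ and $h$ we obtain $\|Y(s_1)\|_2^2\le2+\frac1{16}\int_1^{s_1}\|Y\|_2^2\,ds/s$. Therefore
\begin{equation}\label{fast}
\|(1-P)z(s)\|_2\le Cs^{1/32}.
\end{equation}

\medskip\noindent\underline{\bf Estimation of $Z_1$.}
Let $c$ be slow and supported in $|y|\ge\varrho_0$, and let $m\ne0$. Writing the multiplier as a convolution, we see that
\[
\chi(hD/4\eta)(ce^{im\theta})=\chi\big(m\kappa y/(4\eta s)\big)ce^{im\theta}+o(1)\quad\text{in }L^\infty .
\]
The main term vanishes if $8\eta L\le\kappa\varrho_0$. The operator $Pce^{im\theta}P$ involves only the frequencies $|hD|\le4\eta$ of $ce^{im\theta}$, so its norm is $o(1)$. Hence $P(1-\chi_0)(\wt W-W_1)Pz=o(1)$. Moreover $\|[\cL_h,\chi_0]Pz\|_2\le C'\eta+o(1)$. With \eqref{comm}, this gives
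\[
\|\cL_hZ_1-s^{-1}W_1Z_1\|_2\le Cs^{-1}\|(1-P)z\|_2+C'\eta+o(1).
\]
For small $\eta$, Lemma \ref{gauge} and \eqref{fast} yield $\|Z_1(L)\|_2\le CL^{1/32}\log L$.

\medskip\noindent\underline{\bf Estimation of $Z_0$.}
In the same way, $\cL_hZ_0=s^{-1}PWZ_0+f$, where
\[
\|f\|_2\le Cs^{-1}\|(1-P)z\|_2+M\|1_{B_\varrho}(1-P)z\|_2+C'\eta+o(1).
\]
By \eqref{fast} and \eqref{ls}, our choice of parameters ensures $\|f\|_{L^1L^2}\le CL^{1/32}$. In the original time variable, $[1_{B_{2\varrho_0}}|W|]_J\le C_{d,\lambda}\ep_2$. The operator $P$ commutes with $\cD$ and is uniformly bounded on $S$. So on each interval $I=[s,s']$ with $s'\le2s$, the Strichartz norm of $Z_0$ is at most $C_{d,\lambda}(\|Z_0(s)\|_2+\|f\|_{L^1(I;L^2)})$. Inserting this in Duhamel's formula gives
\[
\|Z_0(s')\|_2\le(1+C_{d,\lambda}\ep_2)\big(\|Z_0(s)\|_2+\|f\|_{L^1(I;L^2)}\big).
\]
We require $1+C_{d,\lambda}\ep_2\le2^{1/32}$. Iteration then gives $\|Z_0(L)\|_2\le CL^{1/16}$.

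The three estimates give $\|z(L)\|_2\le C_*L^{1/8}$, with $C_*$ independent of $L$ and $M$. \qed

\section{Estimates for non-resonant terms}\label{s4}

We return to the unscaled time $s$. Until the proof of Theorem \ref{T2}, let $d\le3$ and $\phi\in H^\delta$, with $\delta$ as in Theorem \ref{T1}. Put $\phi_n=|w|^{1+p-n}w^n$ and
\[
\Er=-\tfrac12\cD\Delta w,\qquad\En[\phi]=\sum_{n\ne1}G_n\cD\big(s^{-1}\gamma e^{i(1-n)\theta}\phi_n\big).
\]
The integrals are improper at $s=0$, and the estimates below show that they converge. By construction,
\begin{equation}\label{wE}
\cL(w+\Er+\En[\phi])=s^{-1}N(w).
\end{equation}
For a constant $A\in\C$, we write $w_A$ and $\En[A]$ for the objects obtained with $\phi\equiv A$.

\subsection{The error of the profile}

We measure regularity by the seminorm
\[
|\psi|_\delta=\sup_{a\ne0}|a|^{-\delta}\|\psi(\cdot+a)-2\psi+\psi(\cdot-a)\|_2 .
\]
The kernel of $\chi(D/K)$ is even and has integral $1$. Writing the convolutions in terms of second differences, we get
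\begin{equation}\label{LP}
\|(1-\chi(D/K))\psi\|_2+K^{-2}\|\Delta\chi(D/K)\psi\|_2\le CK^{-\delta}|\psi|_\delta .
\end{equation}
Put $\delta_*=1$ if $\delta\le1$, and $\delta_*=1+\delta/2$ otherwise. Then $\delta_*\le2$ and $\delta_*-\delta<1/2$. The following is proved in the Appendix.

\begin{Lem}\label{comp}
For small $s$ we have $|w|_\delta\le C|\log s|^2$ and
\[
|\phi_n|_\delta+\J n^{-1}|s\partial_s\phi_n|_\delta\le C\J n^{\delta_*}|\log s|^2 .
\]
\end{Lem}

In the next lemma we use a frequency cutoff that depends on the mode. This idea comes from \cite{MM,MMU}.

\begin{Lem}\label{nf}
Let $m\in\Z\setminus\{0\}$ with $m\kappa\ne1$. Let $I=[h,h']$ with $h'\le2h$, where $h$ is small independently of $m$. For $\psi\in C^1(I;\C+L^2)$ and admissible $(q,r)$,
\[
\|\cD(s^{-1}1_Ie^{im\theta}\psi)\|_{L^q(\R_+;L^r)}\le C\sup_I\big(\|\psi\|_{m,h}+|m|^{-1}\|s\partial_s\psi\|_{m,h}\big).
\]
Here $C$ is independent of $m$ and $h$, and
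\[
\|\psi\|_{m,h}=\|\J{y/\sqrt h}^{-2}\psi\|_2+(\sqrt h/|m|)^\delta|\psi|_\delta .
\]
\end{Lem}
\begin{proof}
By the scaling $(s,y)\mapsto(hs,\sqrt hy)$ we may take $h=1$, with $\beta$ replaced by $h\beta(h\,\cdot)$. By \eqref{coef}, $\Omega_m=\frac12(m\beta'+m^2\beta^2)$ differs from $m\kappa(m\kappa-1)/(2s^2)$ by a small multiple of $m^2$. Hence $|\Omega_m|\sim m^2$ and $|\Omega_m'|\le Cm^2$. Set
\[
\psi_0=\chi(D/|m|)\psi,\qquad f=-\frac{(1-\chi(y))\psi_0}{s\Omega_m|y|^2}.
\]
We use the identity
\[
\cL(e^{im\theta}f)=e^{im\theta}\big(-\Omega_m|y|^2f+i\partial_sf+im\beta(y\cdot\nabla+\tfrac d2)f+\tfrac12\Delta f\big).
\]
It shows that $s^{-1}e^{im\theta}\psi=\cL(e^{im\theta}f)+R$, with
\[
|R|+|f|+|\nabla f|\le C\Big(|\psi-\psi_0|+\frac{|\psi_0|+|m|^{-1}|\partial_s\psi_0|}{\J y^2}+\frac{|\nabla\psi_0|}{|m|\J y}+\frac{|\Delta\psi_0|}{m^2}\Big).
\]
Note that $\J y^{-2}\in L^2$ because $d\le3$. Integration by parts gives
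\[
|m|^{-1}\|\J y^{-1}\nabla\psi_0\|_2\le C\big(\|\J y^{-2}\psi_0\|_2+m^{-2}\|\Delta\psi_0\|_2\big).
\]
By \eqref{LP}, $\|R\|_2+\|f\|_{H^1}$ is thus bounded by the right side of the lemma. With $\Xi=e^{im\theta}f$, the function $\cD(1_I\cL\Xi)$ equals $\Xi(s)-e^{i(s-1)\Delta/2}\Xi(1)$ on $I$, and it is a free solution afterwards. Lemma \ref{str} and $H^1\subset L^r$ finish the proof.
\end{proof}

\begin{Prop}\label{err}
Let $A=\phi(0)$. For small $s$ the following hold.
\begin{enumerate}
\item[(i)] $\|\Er\|_{L^q((0,s];L^r)}\le Cs^{\delta/2}|\log s|^2$ for every admissible pair. If $A=0$, the same holds for $\En[\phi]$.
\item[(ii)] If $|A|\le1$, then $\|\En[A]\|_{S((0,s])}\le C|A|^{1+p}s^{d/4}$, with $C=C(d,\zeta)$.
\item[(iii)] $\|\En[\phi]-\En[A]\|_{S((0,s])}=o(s^{d/4})$.
\end{enumerate}
\end{Prop}
\begin{proof}
It suffices to bound the contribution of an interval $I$ as in Lemma \ref{nf}, and to sum over dyadic intervals.

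For $\Er$, let $w^\flat=\chi(\sqrt hD)w$ and $w^\sharp=w-w^\flat$. Then $\frac12\Delta w=\frac12\Delta w^\flat+\cL w^\sharp-i\partial_sw^\sharp$, and $is\partial_sw=\gamma\mu\phi_1$. We use \eqref{LP}, Lemma \ref{comp}, and Bernstein's inequality on dyadic frequencies, where $\delta>d/2$ ensures convergence. They give, on $I$,
\[
h\|\Delta w^\flat\|_2+h\|\partial_sw^\sharp\|_2+\|w^\sharp\|_2+h^{1/q}\|w^\sharp\|_r\le Ch^{\delta/2}|\log h|^2 .
\]
We conclude as at the end of the proof of Lemma \ref{nf}.

For $\En$, apply Lemma \ref{nf} with $m=1-n$, which is allowed by \eqref{nonres}. In (i), (ii) and (iii) we take, respectively,
\[
\psi=\gamma\phi_n,\qquad\psi=\gamma\phi_n(s,0),\qquad\psi=\gamma(\phi_n-\phi_n(s,0)).
\]
By Lemma \ref{comp} and \eqref{lip}, the seminorms contribute at most
\[
Ch^{\delta/2}|\log h|^2\sum_n\J n^{\delta_*-\delta}|G_n|\le Ch^{\delta/2}|\log h|^2 ,
\]
and in (ii) they vanish. For the weighted norms, note that $s\partial_s\phi_n=-in\mu\gamma|\phi|^p\phi_n$.

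In (i), $|\phi(y)|\le C|y|^\alpha$ near $0$ for every $\alpha<\min(1,\delta-d/2)$. We can choose $\alpha$ with $(1+p)\alpha>\delta-d/2$. Hence $|y|^{-\delta}|\phi|^{1+p}\in L^2$, and the weighted norms are $O(h^{\delta/2})$. In (ii) they are $O(|A|^{1+p}h^{d/4})$. In (iii) they are $O(h^{d/4})$ uniformly in $n$. For each fixed $n$ they are $o(h^{d/4})$ by dominated convergence, since
\begin{equation}\label{wwA}
\ep(s):=\sup_{|y|\le s^{1/4}}|w(s,y)-w_A(s)|\to0\qquad(s\to0).
\end{equation}
As $\sum|G_n|<\infty$, this proves (iii).
\end{proof}

\subsection{The correction at the origin}

\begin{Prop}\label{core}
There are $T_0>0$ and $A_0>0$, depending only on $d$ and $\zeta$, with the following property. For $0<|A|\le A_0$, the equation
\begin{equation}\label{zA}
z=\En[A]+\cD\big(s^{-1}(N(w_A+z)-N(w_A))\big)
\end{equation}
has a unique solution $z_A\in C((0,T_0];L^2)$ with $\|z_A\|_{S((0,s])}\le|A|s^{d/4}$ for $s\le T_0$. Every sequence $h_j\to0$ has a subsequence along which $z_A(h_js,\sqrt{h_j}y)$ converges in $S((0,1])$. If $F$ is not gauge-invariant, no such limit is zero.
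\end{Prop}
\begin{proof}
Put $\|z\|_{(b)}=\sup_ss^{-b}\|z\|_{S((0,s])}$, and let $\mathcal T(z)$ be the right side of \eqref{zA}. On the ball $\|z\|_{(d/4)}\le|A|$, the estimates \eqref{lip} and \eqref{br} give
\[
\|\mathcal T(z)-\mathcal T(z')\|_{(b)}\le C|A|^p\|z-z'\|_{(b)}\qquad(b=d/8,\ d/4).
\]
We take $C|A|^p\le1/2$. With Proposition \ref{err} (ii), the contraction principle yields $z_A$.

The rescaled function $z^j(s,y)=z_A(h_js,\sqrt{h_j}y)$ lies in the same ball on $(0,1]$. It is the fixed point of the map $\mathcal T_j$ with coefficients $\gamma(h_js)$, $h_j\beta(h_js)$ and $w_A(h_js)$. Along a subsequence, these converge locally uniformly to $1$, $\kappa/s$ and $A'e^{-i\mu|A|^p\log s}$, where $|A'|=|A|$. Let $\mathcal T_\infty$ be the map with the limiting coefficients, and let $z^\infty$ be its fixed point. Then
\[
\|z^j-z^\infty\|_{(d/8)}\le2\|\mathcal T_j(z^\infty)-\mathcal T_\infty(z^\infty)\|_{(d/8)} .
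\]
The contribution of times near $0$ is uniformly small, because $d/8<d/4$. So it suffices to prove convergence of the contribution of each dyadic interval.

For the second term of \eqref{zA}, this follows from dominated convergence in $L^1L^2+L^{q_0'}L^{r_0'}$. For $\En[A]$, we insert $1=\chi(y/R)+(1-\chi(y/R))$ in the integrand. The first part converges in $L^1L^2$. By Lemma \ref{nf}, the second part is uniformly small for large $R$, since $|\chi(\cdot/R)|_\delta=CR^{d/2-\delta}$. Thus $z^j\to z^\infty$.

If $z^\infty=0$, the limiting equation shows that the sum of the modes $n\ne1$ vanishes for all values of $\theta$. Then $G_n=0$ for all $n\ne1$.
\end{proof}

The scale $|y|\sim\sqrt s$ of $z_A$ is $|x|\sim\sqrt t$ in the original variables.

\subsection{Proof of main results}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $\delta>d/2$, the function $\phi$ is H\"older continuous and tends to $0$ at infinity.

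In case (i), apply Proposition \ref{abs} with $v_0=w$, $E=\Er+\En[\phi]$ and $\omega(s)=Cs^{\delta/2-d/4}|\log s|^2$. The hypotheses hold by \eqref{wE} and Proposition \ref{err} (i); note that $\En[\phi]=0$ in the gauge-invariant case. Returning to $u$ by \eqref{lens} proves (i) and the corresponding part of (iii).

In case (ii), $A=\phi(0)$ satisfies $|A|^p\le\ep_0/(\rho c_+)$. Put
\[
z_0=1_{\{|y|\le s^{1/4}\}}z_A,\qquad v_0=w+z_0 .
\]
For small $\ep_0$, hypothesis (b) of Proposition \ref{abs} follows from \eqref{br} and the compactness in Proposition \ref{core}. Define
\begin{gather*}
Q=N(w+z_0)-N(w)-N(w_A+z_A)+N(w_A),\\
E=\Er+(\En[\phi]-\En[A])+(z_A-z_0)+\cD(s^{-1}Q).
\end{gather*}
By \eqref{wE} and \eqref{zA}, $\cL(v_0+E)=s^{-1}N(v_0)$. Pairing the terms of $Q$ in the two possible ways, we get from \eqref{lip} and \eqref{wwA}
\[
|Q|\le C(1+|z_A|^p)Y,\qquad Y=\min(|z_A|,\ep(s))+1_{\{|y|>s^{1/4}\}}|z_A| .
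\]
The compactness in Proposition \ref{core} gives $\|Y\|_{S([h/2,h])}=o(h^{d/4})$. With \eqref{br} and Proposition \ref{err}, it follows that
\[
\|E\|_{S((0,s])}+\|z_A-z_0\|_{S((0,s])}=o(s^{d/4}).
\]
Proposition \ref{abs} yields a solution with $\|v-w-z_A\|_2=o(s^{d/4})$. It is unique in this class if $g$ is almost $C^1$. Let $u_*$ be the image of $z_A$ under \eqref{lens}. The two bounds for $u_*$ follow from Proposition \ref{core}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Now $\gamma=1$, $\beta=\kappa/s$ and $\phi\in\mathcal A$. We build an approximate solution of high order; see \cite{LS} for such expansions in the one-dimensional cubic case.

Let $\cS^k$ be the set of smooth functions $f(s,y,\vartheta)$ on $(0,T_0]\times\{\phi\ne0\}\times\R/2\pi\Z$ all of whose derivatives with respect to $s\partial_s$, $\partial_y$, $\partial_\vartheta$ are $O(s^{k-\ep}|\phi|^{-\ep})$ for every $\ep>0$. Then $\cS^k\cS^l\subset\cS^{k+l}$, and $|\phi|^p$, $\nabla w/w$ and $|y|^{-2}$ belong to $\cS^0$. If $\lambda=0$, we use only functions that are $\pi$-periodic in $\vartheta$.

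Put $\Theta=\arg(e^{-i\theta}w)$. We have
\[
s\partial_s\Theta=\frac{\kappa|y|^2}{2s}-\mu|\phi|^p,\qquad\nabla\Theta=-\frac{\kappa y}s+\Im\frac{\nabla w}w .
\]
The chain rule gives $s\cL(wf|_{\vartheta=\Theta})=w(\mathcal Pf)|_{\vartheta=\Theta}$, with
\[
\mathcal P=\frac{\kappa|y|^2}{2s}(i\partial_\vartheta+\kappa\partial_\vartheta^2)+is\partial_s+\mu|\phi|^p+\partial_\vartheta\mathcal P_0+\mathcal P_1 .
\]
Here $\mathcal P_j:\cS^k\to\cS^{k+j}$ are differential operators whose coefficients do not depend on $\vartheta$. The operator $i\partial_\vartheta+\kappa\partial_\vartheta^2$ multiplies $e^{-im\vartheta}$ by $m(1-m\kappa)$. It is therefore invertible on our functions of mean zero.

Also, $N(w(1+f))=w|\phi|^p\mathcal B(\Theta,f)$, where $\mathcal B(\vartheta,f)=e^{-i\vartheta}G(e^{i\vartheta}(1+f))$. For fixed $f\in\C$, the mean of $\mathcal B$ in $\vartheta$ is $\mu|1+f|^p(1+f)$. If $F$ is odd, $\mathcal B$ is $\pi$-periodic. Fix an integer $K>d+4$, and let $\mathcal B_K$ be the Taylor polynomial of $\mathcal B$ of degree $K$ at $f=0$. Since $K>p$, we have $|\mathcal B-\mathcal B_K|\le C|f|^{K+1}$ for all $f\in\C$. Set
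\[
\mathcal R(f)=\mathcal P(1+f)-|\phi|^p\mathcal B_K(\vartheta,f),
\]
and write $\mathcal R_0(f)$ for its mean in $\vartheta$.

We claim that for each $k\ge0$ there is $f\in\cS^1$ with $\mathcal R(f)\in\cS^k$ and $\mathcal R_0(f)\in\cS^{k+1}$. For $k=0$ take $f=0$. Given $f$ for some $k$, let
\[
f'=-\frac{2s}{\kappa|y|^2}(i\partial_\vartheta+\kappa\partial_\vartheta^2)^{-1}(\mathcal R(f)-\mathcal R_0(f))\in\cS^{k+1}.
\]
Then $\mathcal R(f+f')\in\cS^{k+1}$. Next let $f''(s,y)$ solve
\[
is\partial_sf''-\mu p|\phi|^p\Re f''=-\mathcal R_0(f+f').
\]
The imaginary part of this equation determines $\Re f''$ by integration from $s=0$. The real part then determines $\Im f''$. Thus $f''\in\cS^{k+1}$. Modulo $\cS^{k+2}$, adding $f''$ changes $\mathcal R_0$ exactly by the left side of the equation. So $f+f'+f''$ satisfies the claim for $k+1$.

Take $k=K$. Set $v_0=w(1+f|_{\vartheta=\Theta})$ where $\phi\ne0$, and $v_0=0$ elsewhere. Locally in $s>0$, every derivative of $v_0$ is $O(|\phi|^{1/2})$, and $\phi$ vanishes to infinite order at its zeros. Hence $v_0$ is smooth. It has compact support in $y$, and
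\[
|v_0-w|\le C_\ep s^{1-\ep},\qquad|s^{-1}N(v_0)-\cL v_0|\le Cs^{K-2}.
\]
Apply Proposition \ref{abs} (b) with $z_0=0$, $z_1=v_0-w$ and $E=\cD(s^{-1}N(v_0)-\cL v_0)$. We obtain a solution with $\|v-v_0\|_2\le Cs^{K-1}$, and hence $\|v-w\|_2\le C_\ep s^{1-\ep}$.
\end{proof}

\section*{Appendix}

We prove Lemma \ref{comp}. Let $\Gamma\ge1$, and let $H\in C^1(\C)\cap C^2(\C\setminus\{0\})$ satisfy $H(0)=0$ and
\[
|d^jH(z)|\le\Gamma^j|z|^{1+p-j}\qquad(j=1,2,\ 0<|z|\le\|\phi\|_\infty).
\]
The functions $\phi_n$ and $|\phi|^p\phi_n$ have the form $H(\phi)$ with $\Gamma=C\J n|\log s|$. So does $w-\phi$, with $\Gamma=C|\log s|$. Since $s\partial_s\phi_n=-in\mu\gamma|\phi|^p\phi_n$, it suffices to prove
\[
|H(\phi)|_\delta\le C\Gamma^{\delta_*}.
\]

\emph{Case $\delta\le1$.} This follows from the Lipschitz bound for $H$ and $\|\phi(\cdot+a)-\phi\|_2\le C|a|^\delta$.

\emph{Case $1<\delta\le1+p$.} Distinguishing whether $|z-z'|\le|z|/2$ or not, we find $|dH(z)-dH(z')|\le C\Gamma^\delta|z-z'|^{\delta-1}$. By Taylor's formula, the second difference of $H(\phi)$ is bounded by
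\[
C\Gamma|\phi(\cdot+a)-2\phi+\phi(\cdot-a)|+C\Gamma^\delta\sum_\pm|\phi(\cdot\pm a)-\phi|^\delta .
\]
Since $\delta>d/2$, we have $\nabla\phi\in H^{\delta-1}\subset L^{2\delta}$. The $L^2$ norm of this expression is therefore at most $C\Gamma^\delta|a|^\delta$, and $\delta\le\delta_*$.

\emph{Case $1+p<\delta\le2$.} Here $1/2<p<1$. We use the inequality
\[
\big\||f|^{p-1}|\nabla f|^2\big\|_2\le C\|f\|_\infty^p\|\nabla^2f\|_2\qquad(f\in H^\infty),
\]
which we take from \cite{SW}. To verify it for our exponents, we may assume that $f$ is real, since $p<1$. With $f_\ep=(f^2+\ep^2)^{1/2}$, integration by parts gives
\[
(2p-1)\int f_\ep^{2p-2}(\partial_jf)^4\le\int\partial_j(f_\ep^{2p-2}f)(\partial_jf)^3\le3\int f_\ep^{2p-1}(\partial_jf)^2|\partial_j^2f| .
\]
Now apply the Cauchy--Schwarz inequality and let $\ep\to0$.

Take $f=e^{\tau^2\Delta}\phi$. Then $\|f\|_\infty\le\|\phi\|_\infty$, $\|\phi-f\|_2\le C\tau^\delta$ and $\|\nabla^2f\|_2\le C\tau^{\delta-2}$. The inequality and the chain rule give $\|\nabla^2H(f)\|_2\le C\Gamma^2\tau^{\delta-2}$. The chain rule is justified by approximating $H$ with $(1-\chi(z/\ep))H$, which obeys the same bounds up to a constant. Hence the second difference of $H(\phi)$ has $L^2$ norm at most
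\[
C\Gamma\tau^\delta+C\Gamma^2|a|^2\tau^{\delta-2}.
\]
The choice $\tau=\Gamma^{1/2}|a|$ gives $C\Gamma^{1+\delta/2}|a|^\delta$. \qed

\end{document}
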